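\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cU{\mathcal U}
\def\frg{\mathfrak g}\def\frn{\mathfrak n}\def\frb{\mathfrak b}
\def\cont{\mathfrak{cont}}\def\sN{\mathsf N}
\def\inn{{\rm in}}\def\out{{\rm out}}\def\epsilon{\varepsilon}
\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}\def\wt{\widetilde}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\bf\Large On integration of highest weight super-Virasoro modules to the semigroup of superannuli
\end{center}
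\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Let $\cA$ be a Grassmann algebra with countably many generators, and let $\Gamma(\cA)$ be the semigroup of $1|1$-dimensional contact superannuli over $\cA$. Neretin integrated to this semigroup the unitary Neveu--Schwarz modules with $c\ge 3/2$, $h\ge (c-3/2)/24$, and conjectured that these inequalities are unnecessary. We prove the conjecture. Next, we remove unitarity. Every highest weight module over the Neveu--Schwarz or the Ramond superalgebra, with arbitrary complex $h$ and $c$, integrates to a projective representation in which superannuli act by trace class operators. More generally, every positive energy module integrates to a representation by bounded operators. We also integrate the irreducible unitary positive energy modules of the $N=2$ and $N=3$ superconformal algebras.}

\bigskip

{\sf
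\noindent 1. Introduction\hfill\pageref{s:intro}

\noindent 2. Preliminaries. Contact superannuli\hfill\pageref{s:annuli}

\noindent 3. Integrable modules\hfill\pageref{s:results}

\noindent 4. Ward identities. Proof of Theorem \ref{th:1}\hfill\pageref{s:ward}

\noindent 5. Super-Fock space with complex parameters\hfill\pageref{s:fock}

\noindent 6. Proof of Theorem \ref{th:2}\hfill\pageref{s:all}

\noindent 7. Superannuli of dimensions $1|2$ and $1|3$\hfill\pageref{s:extended}

\noindent 8. Final remarks\hfill\pageref{s:final}}

\section{Introduction}\label{s:intro}

\punct{The superalgebras and their modules.}
Fix $\epsilon=1/2$ (the Neveu--Schwarz case) or $\epsilon=0$ (the Ramond case). Let $\frg$ be the Lie superalgebra spanned by even elements $L_n$, $n\in\Z$, odd elements $M_r$, $r\in\epsilon+\Z$, and an even central element $\zeta$, with brackets
\begin{equation}\label{eq:rel}
\begin{aligned}
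{}[L_m,L_n]&=(m-n)L_{m+n}+\tfrac1{12}(m^3-m)\delta_{m+n,0}\,\zeta,\\
[L_m,M_r]&=(\tfrac m2-r)M_{m+r},\\
[M_r,M_s]&=2L_{r+s}+\tfrac13(r^2-\tfrac14)\delta_{r+s,0}\,\zeta.
\end{aligned}
\end{equation}
All modules are $\Z_2$-graded. A vector is {\it pure} if it is even or odd, and $\sigma$ denotes the parity operator.

A {\it positive energy module of type} $(h,c)\in\C^2$ is a module of the form
$$
V=\bigoplus_{n\in(1-\epsilon)\Z_{\ge0}}V_n,\qquad \dim V_n<\infty,\qquad L_0|_{V_n}=h+n,\qquad \zeta=c.
$$
We call $n$ the {\it level}, and put $E:=L_0-h$ and $\ov V:=\prod V_n$. The basic examples are the {\it highest weight modules}. Such a module is generated by a pure vector of level $0$. Up to reversal of parity, it is a quotient of the Verma module $\cM(h,c)$. A module is {\it unitary} if it has a $\sigma$-invariant positive inner product with $L_n^*=L_{-n}$, $M_r^*=M_{-r}$.

\punct{The integration problem.}
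Goodman and Wallach \cite{GW} integrated unitary highest weight Virasoro modules to the group of diffeomorphisms of the circle. The role of the complexification of this group is played by the semigroup of annuli of Neretin \cite{Ner-holom} and Segal \cite{Seg}. For its action in irreducible highest weight modules, see \cite{Ner-holom}, \cite{Ner-book}. Henriques and Tener \cite{HT} treat all unitary positive energy Virasoro modules, and allow the two boundary curves of an annulus to touch.

In the super case, unitary modules were integrated to the supergroup by Neeb and Salmasian \cite{NeeS}, and Barron \cite{Bar} developed the formal theory of sewing of superspheres. Recently Neretin \cite{Ner} introduced the semigroup of contact superannuli. His Conjecture 8.2 prescribes operators for the generators of this semigroup and asserts that they define a projective representation. His Theorem 8.3 confirms this, by means of Gauss--Berezin operators, for the irreducible Neveu--Schwarz modules with
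\begin{equation}\label{eq:range}
c\ge\tfrac32,\qquad h\ge\tfrac1{24}\bigl(c-\tfrac32\bigr).
\end{equation}
Among unitary modules, this leaves open the discrete series and the region $0\le h<\frac1{24}(c-\frac32)$, which contains all vacuum modules with $c>3/2$.

\punct{Purposes of the paper.}
We prove the following statements, in both the Neveu--Schwarz and the Ramond case.

\sm

--- {\it Neretin's conjecture holds for all unitary highest weight modules} (Theorem \ref{th:1}).

\sm

--- {\it Every positive energy module, with arbitrary complex $h$ and $c$, integrates to the semigroup of superannuli} (Theorem \ref{th:2}). Neither unitarity nor irreducibility is assumed. The positive energy condition is necessary, see Subsect.~\ref{ss:converse}.

\sm

--- {\it Superannuli act by bounded operators in a Hilbert space, and by trace class operators if the module is finitely generated.}

\sm

--- {\it The analog of the conjecture holds for the unitary $N=2$ and $N=3$ modules} (Theorem \ref{th:3}). Such extensions are suggested in \cite{Ner}, Subsect.~12.2.

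\punct{Structure of the paper.}
Section \ref{s:annuli} gives a normal form for a product of superannuli. Section \ref{s:results} contains the precise statements.

In Section \ref{s:ward} we characterize the operator of an annulus by its commutation relations with holomorphic contact vector fields. These are the Ward identities of the operator formalism of conformal field theory, cf.~\cite{Seg}. They survive gluing, so multiplicativity follows from a Schur lemma, and no model of the module is needed. The same argument identifies our operators with formal expressions of the kind used by Huang \cite{Hua} and Barron \cite{Bar}.

In Section \ref{s:fock} we integrate Fock modules with complex parameters. In Section \ref{s:all} we obtain any positive energy module as a subquotient of a multiple of a tensor product of two Fock modules. For the Virasoro algebra, the use of complex Fock modules and their subquotients goes back to \cite{Ner-holom}, \cite{Ner-book}.

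In Section \ref{s:extended} complex loop groups appear. We reduce them to compact loop groups by a theorem of Donaldson \cite{Don}.

\section{Preliminaries. Contact superannuli}\label{s:annuli}

\punct{Contact vector fields.}
A spin structure on a Riemann surface provides an odd coordinate $\theta=(dz)^{1/2}$ and a contact structure $dz+\theta\,d\theta$. Contact vector fields are sums of fields
$$
L(a)=a\,\partial_z+\tfrac12a'\theta\,\partial_\theta,\qquad M(b)=b\,(\theta\partial_z-\partial_\theta),
$$
where $a$ and $b$ are densities of degrees $-1$ and $-1/2$. We equip $\C^\times$ with the spin structure for which $z^{-\epsilon-1/2}b(z)$ is single-valued. The fields
$$
L_n=L(-z^{n+1}),\qquad M_r=M(z^{r+1/2})
$$
satisfy \eqref{eq:rel} with $\zeta=0$. Restriction to $|z|=1$ gives the supercircle $S^{1|1}$. Its superalgebra $\cont$ of smooth complex contact fields consists of the series $\sum x_nL_n+\sum y_rM_r$ with rapidly decreasing coefficients. The {\it real vector fields} are the series $\sum x_nL_n$ with $x_{-n}=-\ov x_n$. We fix the sign of the exponential map by $(\exp X)_*=e^{\operatorname{ad}X}$.

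Let $G$ be the group of orientation preserving diffeomorphisms of the circle lifted to the spin structure. It is an extension of ${\rm Diff}_+(S^1)$ by the involution $\iota:\theta\mapsto-\theta$. The group ${\rm Diff}_+(S^1)$ is simple (see \cite{Ban}, Theorem 2.1.1), so $G$ is generated by $\iota$ and the exponentials of real vector fields. In the Neveu--Schwarz case $\iota$ is the rotation by $2\pi$, and we omit it from the generators.

\punct{The surplace group.}
Let $\cA$ be the complex Grassmann algebra with generators $\mathfrak a_1,\mathfrak a_2,\dots$, and let $\cA_+$ be the ideal they generate. As in \cite{Ner}, every expression involves finitely many generators. For a Lie superalgebra $\mathfrak s$ put $\mathfrak s_\circ:=(\cA_+\otimes\mathfrak s)_{\ov0}$. This is a locally nilpotent Lie algebra.

The {\it body} of a contactomorphism over $\cA$ is obtained by setting all $\mathfrak a_j=0$. It is an isomorphism of spin curves or spin surfaces. A contactomorphism with trivial body equals $\exp Z$ for a unique even contact field $Z$ with coefficients in $\cA_+$. Indeed, it acts on functions by a unipotent automorphism, whose logarithm is a vector field. The condition that $\exp tZ$ be contact is polynomial in $t$ and holds for $t\in\Z$, so $Z$ is contact.

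Thus the contactomorphisms of $S^{1|1}$ over $\cA$ form the group $G(\cA)=G\ltimes G_\circ$, where $G_\circ=\exp\cont_\circ$ is the {\it surplace group} of \cite{Ner}.

\punct{Annuli and superannuli.}
An {\it ordinary annulus} is a compact complex annulus $P$ with a spin structure and smooth parametrizations $p_\inn$, $p_\out$ of its boundary components by the spin circle. They are oriented as in the {\it standard annulus}
$$
C_t=\{e^{-t}\le|z|\le1\},\qquad p_\inn(z)=e^{-t}z,\quad p_\out(z)=z,\qquad t>0.
$$
For $C_t$, the lift of $p_\inn$ is chosen by continuity in $t$. The product $PQ$ is obtained by welding $p_\inn(x)$ to $q_\out(x)$. Isomorphism classes of ordinary annuli form a semigroup $\Gamma$.

For a {\it superannulus}, the parametrizations and the isomorphisms are allowed to be contactomorphisms over $\cA$. Gluing gives a semigroup\footnote{For $\epsilon=1/2$ this is the semigroup $\Gamma_\bullet(\cA)$ of \cite{Ner}, where it is described in terms of two-sheeted coverings; for $\epsilon=0$ it is $\Gamma(\cA)$. We use the usual sign rule in tensor products with $\cA$. In \cite{Ner} odd constants commute with odd fields. The two conventions differ by multiplication of the odd fields by $i$.} $\Gamma(\cA)$.

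We regard $g\in G(\cA)$ as a {\it thin} annulus, with $p_\inn=g$ and $p_\out={\rm id}$. Then $g_1Pg_2$ is $P$ with the parametrizations $p_\out\circ g_1^{-1}$ and $p_\inn\circ g_2$. By uniformization, each $P\in\Gamma$ has the form
\begin{equation}\label{eq:polar}
P=g_1C_tg_2,\qquad g_1,g_2\in G.
\end{equation}

For $P\in\Gamma$, let $\cont(P)$ be the superalgebra of holomorphic contact fields on $P$ that are smooth up to the boundary. For $P\in G$ put $\cont(P):=\cont$. In both cases we have homomorphisms $\cont(P)\to\cont$,
$$
X\mapsto X_\inn:=p_\inn^*X,\qquad X\mapsto X_\out:=p_\out^*X.
$$

\punct{The normal form.}

\begin{lemma}\label{l:normal}
{\rm a)} Every element of $\Gamma(\cA)\cup G(\cA)$ equals $\pi_1P\pi_2$, where $P\in\Gamma\cup G$ and $\pi_1,\pi_2\in G_\circ$. Here $P$ is unique, and $(\pi_1,\pi_2)$ is unique up to the substitutions
$$
(\pi_1,\pi_2)\mapsto\bigl(\pi_1\exp(-Z_\out),\,\exp(Z_\inn)\pi_2\bigr),\qquad Z\in\cont(P)_\circ.
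$$

{\rm b)} For $P,Q\in\Gamma\cup G$ and $\pi\in G_\circ$ there are $Y\in\cont(P)_\circ$ and $Z\in\cont(Q)_\circ$ such that $\pi=\exp(Y_\inn)\exp(Z_\out)$. Consequently,
$$
P\pi Q=\exp(Y_\out)\,PQ\,\exp(Z_\inn).
$$
\end{lemma}

{\sc Proof.} a) Each parametrization is its body composed with an element of $G_\circ$. The body of an isomorphism of superannuli identifies the underlying ordinary annuli. After this identification the isomorphism is some $\exp Z$, which changes the parametrizations as stated.

b) If $P$ or $Q$ is thin, take $Z=0$ or $Y=0$ respectively. Otherwise realize $PQ$ as a round annulus in $\C^\times$. The seam is a smooth Jordan curve. By the Sokhotski--Plemelj formulas, a smooth function on the seam is the sum of a function holomorphic outside it and a function holomorphic inside it, both smooth up to the seam. Applying this to $a$ and to $z^{-\epsilon-1/2}b$, we get
$$
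\cont=\cont(P)_\inn+\cont(Q)_\out.
$$
We work in the subalgebra of $\cA$ generated by the $\mathfrak a_j$ that occur in $\pi$. Suppose that $\pi=\exp(Y_\inn)\exp(R)\exp(Z_\out)$, where $R$ has order $\ge m$ in the $\mathfrak a_j$. For $m=1$ this holds with $Y=Z=0$. Split $R=Y'_\inn+Z'_\out$ coefficient by coefficient. The Campbell--Hausdorff formula gives $\exp R=\exp(Y'_\inn)\exp(R')\exp(Z'_\out)$ with $R'$ of order $\ge2m$. By the same formula in $\cont(P)_\circ$ and $\cont(Q)_\circ$, we absorb $Y'$ into $Y$ and $Z'$ into $Z$. After finitely many steps $R=0$. \hfill$\square$

\section{Integrable modules}\label{s:results}

\punct{Scales.}
A {\it scale} on a positive energy module $V$ is an increasing family of Hilbert norms $\|\cdot\|_k$, $k\in\Z$, with two properties:

\sm

--- the even and odd parts of all $V_n$ are pairwise orthogonal for each norm;

--- $\|e^{-tE}v\|_k\le C_{t,k}\|v\|_{-k}$ for all $t>0$, $k\ge0$.

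\sm

\noindent Denote the completions by $\cH_k\subset\ov V$. Put $\cH:=\cH_0$ and $\cH_\infty:=\bigcap\cH_k$. The latter is a Fr\'echet space in which $V$ is dense. A unitary module has the {\it standard scale} $\|v\|_k=\|(1+E)^kv\|$. For this scale $\cH$ and $\cH_\infty$ are the spaces of \cite{Ner}.

An operator $T$ in $\cH_\infty$ is {\it tame} if for each $k\ge0$ there are $l\ge k$ and $C$ such that
\begin{equation}\label{eq:tame}
\|Tv\|_k\le C\|v\|_l,\qquad \|Tv\|_{-l}\le C\|v\|_{-k}.
\end{equation}
Tame operators form an algebra. Suppose that $\cH_{-k}$ is dual to $\cH_k$ with respect to the inner product of $\cH$, as it is for the standard scale. Then $T$ is tame whenever $T$ and its formal adjoint are continuous operators in $\cH_\infty$.

\punct{Integrability.}
Consider the following conditions on a module with a scale.

\sm

(I1) For each $k$ there are $l$, $C'$ such that all operators $L_n$, $M_n$ satisfy \eqref{eq:tame} with $C=C'(1+|n|)^l$.

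\sm

\noindent Under (I1), Fourier series define tame operators $\rho(X)$ for $X\in\cont$. The vector $\rho(X)v$ is jointly continuous in $X$ and $v$, and $[\rho(X),\rho(Y)]-\rho([X,Y])$ is a scalar.

\sm

(I2) For each real vector field $X$ there is a one-parameter group $U_X(t)$ of even tame operators such that $\frac d{dt}U_X(t)v=\rho(X)U_X(t)v$ in $\cH_\infty$ for all $v\in\cH_\infty$.

\sm

\noindent By the Banach--Steinhaus theorem such a group is equicontinuous for bounded $t$. This justifies the Leibniz rule below.

\sm

(I3) The assignments
\begin{equation}\label{eq:recipe}
\exp X\mapsto U_X(1)\ \ (X\text{ real}),\qquad
\exp Z\mapsto e^{\rho(Z)}\ \ (Z\in\cont_\circ),\qquad C_t\mapsto e^{-tL_0},
\end{equation}
together with $\iota\mapsto\sigma$ in the Ramond case, extend to a projective representation of $\Gamma(\cA)\cup G(\cA)$ in $\cA\otimes\cH_\infty$.

\sm

\noindent The series $e^{\rho(Z)}$ is finite. `Projective' means multiplicative up to invertible even elements of $\cA$. By \eqref{eq:polar} and Lemma \ref{l:normal}, the extension is unique up to such factors. We say that $V$ is {\it integrable} in the given scale if (I1)--(I3) hold.

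For the standard scale, \eqref{eq:recipe} is the prescription of \cite{Ner}, Conjecture 8.2, with the parameter in $e^{-tL_0}$ normalized to match our $C_t$.

\punct{The main statements.}

\begin{theorem}\label{th:1}
Every unitary highest weight module over the Neveu--Schwarz or the Ramond superalgebra is integrable in its standard scale. The operator of any element of $\Gamma(\cA)$ is a finite sum $\sum\omega_j\otimes T_j$, where $\omega_j\in\cA$ and the $T_j$ are trace class operators in $\cH$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $h$, $c$ be arbitrary complex numbers. Every positive energy module $V$ of type $(h,c)$ is integrable in some scale. The operator of any element of $\Gamma(\cA)$ is a finite sum $\sum\omega_j\otimes T_j$ with bounded operators $T_j$ in $\cH$. They are of trace class if $V$ is finitely generated, in particular if $V$ is a highest weight module.
\end{theorem}

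\punct{Necessity of positive energy.}\label{ss:converse}
Let $V$ be a module with scalar $\zeta$ that is a direct sum of finite-dimensional generalized eigenspaces of $L_0$. Suppose that a completion of $V$ carries a projective representation in which rotations act by $e^{isL_0}$ and $C_t$ acts by $e^{-tL_0}$, the latter being bounded for some norm on $V$. The rotation by $s=2\pi/(1-\epsilon)$ is the unit of $G$, so $e^{isL_0}$ is a scalar for this $s$. Hence $L_0$ is diagonalizable, with spectrum in one coset of $(1-\epsilon)\Z$. Since $e^{-tL_0}$ is bounded, the real parts of the eigenvalues are bounded below. So $V$ is a positive energy module.

\section{Ward identities. Proof of Theorem \ref{th:1}}\label{s:ward}

In Subsects.~\ref{ss:ward}--\ref{ss:super}, $V\ne0$ is a positive energy module with a scale satisfying (I1) and (I2).

\punct{Ward operators.}\label{ss:ward}
Let $P\in\Gamma\cup G$. A {\it Ward operator} for $P$ is an even continuous operator $T$ in $\cH_\infty$ such that
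\begin{equation}\label{eq:ward}
\rho(X_\out)T-T\rho(X_\inn)\in\C\,T\qquad\text{for all }X\in\cont(P).
\end{equation}

\begin{lemma}\label{l:ward}
{\rm a)} If $T$, $T'$ are Ward operators for $P$, $Q$, then $TT'$ is one for $PQ$.

{\rm b)} The operators $U_X(t)$, $\sigma$, $e^{-tE}$ are Ward operators for $\exp tX$, $\iota$, $C_t$.

{\rm c)} Every $P\in\Gamma\cup G$ has an injective tame Ward operator.
\end{lemma}

{\sc Proof.} a) A field on $PQ$ restricts to fields on $P$ and $Q$ that agree on the seam. Apply \eqref{eq:ward} twice.

b) For $Y\in\cont$ put $Y_t=(\exp tX)_*Y$, so that $\dot Y_t=[X,Y_t]$. Then
$$
\frac d{dt}\,U_X(-t)\rho(Y_t)U_X(t)=U_X(-t)\bigl(\rho([X,Y_t])-[\rho(X),\rho(Y_t)]\bigr)U_X(t)
$$
is a scalar. Integration in $t$ gives the claim for $U_X(t)$. The claim for $\sigma$ is clear.

On $C_t$, a field $X=L_n$ or $M_n$ has $X_\out=X$ and $X_\inn=e^{-tn}X$. So the left side of \eqref{eq:ward} vanishes for $T=e^{-tE}$. The Laurent series of any $X\in\cont(C_t)$ converges in the $C^\infty$-topology on both boundary circles, and the identity extends by continuity.

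c) This follows from a), b) and \eqref{eq:polar}. \hfill$\square$

\begin{lemma}\label{l:schur}
Let $T:V\to\ov V$ be an even linear map such that $XT-TX\in\C T$ for all $X\in\frg$. Then $T$ is an endomorphism of the module $V$. If $V$ is a highest weight module or is irreducible, then $T$ is a scalar.
\end{lemma}

{\sc Proof.} The space $\C T$ is a submodule of ${\rm Hom}(V,\ov V)$ of dimension at most $1$. It is trivial, because $[\frg,\frg]=\frg$. So $T$ commutes with $\frg$. In particular it commutes with $L_0$, and therefore preserves each $V_n$.

If $v$ is a cyclic vector of level $0$, then $V_0=\C v$ or $V_0=\C v+\C M_0v$. As $T$ is even, $Tv\in\C v$. If $V$ is irreducible, consider an eigenspace of $T$. \hfill$\square$

\punct{The operator of an ordinary annulus.}
Let $P\in\Gamma\cup G$. Weld the disk $|z|\le1$ to the entry of $P$, and the disk $1\le|z|\le\infty$ to its exit. Uniformizing the resulting sphere, we get univalent functions on these disks,
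$$
f_0(z)=\lambda z+O(z^2),\qquad f_\infty(z)=z+O(1),
$$
smooth up to the boundary. Now $P$ lies in $\C^\times$, with $p_\inn=f_0$ and $p_\out=f_\infty$. Its spin structure can be identified with that of $\C^\times$ in two ways. Each of them gives lifts of $f_0$, $f_\infty$ over the punctured disks. We choose the one for which the leading term of $f_\infty^*M_r$ is $M_r$.

There are unique formal series $A=\sum_{n>0}\alpha_nL_n$ and $B=\sum_{n>0}\beta_nL_{-n}$ such that $f_0=\lambda\cdot\exp A$ and $f_\infty^{-1}=\exp B$, as formal changes of the coordinate at $0$ and at $\infty$. For any positive energy module define
\begin{equation}\label{eq:Phi}
\Phi(P):=e^{B}\,\lambda^E\,e^{A}:\ V\to\ov V,
\end{equation}
with the following convention. For $\epsilon=1/2$ we choose $\lambda^{1/2}$ so that $f_0^*M_r=\lambda^rM_r+\dots$. For $\epsilon=0$ we have $f_0^*M_r=\pm\lambda^rM_r+\dots$, and in the case of the minus sign we replace $\lambda^E$ by $\sigma\lambda^E$.

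Each component of $\Phi(P)v$ is a finite sum, and it lies in any submodule containing $v$. We have $\Phi(C_t)=e^{-tE}$, and $\Phi(\iota)=\sigma$ in the Ramond case. Consider one more condition.

\sm

(I$3'$) All $\Phi(P)$, $P\in\Gamma\cup G$, extend to tame operators, and
$$
\Phi(P)\Phi(Q)\in\C^\times\Phi(PQ),\qquad U_X(t)\in\C^\times\Phi(\exp tX).
$$

\begin{proposition}\label{pr:ordinary}
For a highest weight module, {\rm(I1)} and {\rm(I2)} imply {\rm(I$3'$)}.
\end{proposition}

{\sc Proof.} The operator $R:=\lambda^Ee^A$ is invertible in $V$, and $e^B$ is invertible in $\ov V$. Let $X=L_n$ or $M_n$, regarded as a field on $\C^\times$ and hence on $P$. The Fourier series of $X_\inn=f_0^*X$ is its Laurent expansion at $0$. The Fourier series of $X_\out=f_\infty^*X$ is its Laurent expansion at $\infty$. So the formula $(\exp A)_*=e^{\operatorname{ad}A}$, and the same formula for $B$, give
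$$
\rho(X_\inn)=R^{-1}XR+{\rm const}\ \text{ in }V,\qquad
\rho(X_\out)=e^BXe^{-B}+{\rm const}\ \text{ in }\ov V.
$$
Hence, for any Ward operator $T$ for $P$, the map $e^{-B}TR^{-1}:V\to\ov V$ satisfies the hypothesis of Lemma \ref{l:schur}. Thus $T|_V\in\C\,\Phi(P)$.

By Lemma \ref{l:ward}.c, $\Phi(P)$ extends to an injective tame Ward operator, and all Ward operators for $P$ are its multiples. Finally, $\Phi(P)\Phi(Q)$ and $U_X(t)$ are nonzero Ward operators for $PQ$ and $\exp tX$. \hfill$\square$

\punct{Passage to superannuli.}\label{ss:super}

\begin{proposition}\label{pr:super}
Conditions {\rm(I1)}, {\rm(I2)}, {\rm(I$3'$)} imply {\rm(I3)}. They also imply the boundedness and trace class assertions of Theorem {\rm\ref{th:2}}.
\end{proposition}

{\sc Proof.} Write $\sim$ for equality up to an invertible even element of $\cA$. For $\pi=\exp Z\in G_\circ$ put $\rho(\pi)=e^{\rho(Z)}$. The Campbell--Hausdorff formula gives $\rho(\pi)\rho(\pi')\sim\rho(\pi\pi')$.

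By (I$3'$), $\Phi(P)$ is proportional to a product of operators from Lemma \ref{l:ward}.b, so it is a Ward operator for $P$. For $Z\in\cont(P)_\circ$ we get $\rho(Z_\out)\Phi(P)=\Phi(P)(\rho(Z_\inn)+\chi)$ with an even $\chi\in\cA_+$. Exponentiating,
\begin{equation}\label{eq:push}
\rho(\exp Z_\out)\,\Phi(P)\sim\Phi(P)\,\rho(\exp Z_\inn).
\end{equation}
Define
$$
\rho(\pi_1P\pi_2):=\rho(\pi_1)\Phi(P)\rho(\pi_2).
$$
By Lemma \ref{l:normal}.a and \eqref{eq:push}, this operator is well defined up to $\sim$. In the notation of Lemma \ref{l:normal}.b,
\begin{align*}
\Phi(P)\rho(\pi)\Phi(Q)&\sim\Phi(P)\,\rho(\exp Y_\inn)\,\rho(\exp Z_\out)\,\Phi(Q)\\
&\sim\rho(\exp Y_\out)\,\Phi(PQ)\,\rho(\exp Z_\inn)\sim\rho(P\pi Q).
\end{align*}
This proves (I3).

By \eqref{eq:polar}, the operator of an element of $\Gamma(\cA)$ is an $\cA$-linear combination of products
$$
Se^{-tE}T=(Se^{-tE/3})\cdot e^{-tE/3}\cdot(e^{-tE/3}T)
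$$
with tame $S$, $T$. The two outer factors are bounded in $\cH$, by \eqref{eq:tame} and the definition of a scale. If $V$ is finitely generated, then $\dim V_n\le Ce^{C\sqrt n}$ by the Poincar\'e--Birkhoff--Witt theorem, and the middle factor is of trace class. \hfill$\square$

\punct{Proof of Theorem \ref{th:1}.}\label{ss:unitary}
It remains to check (I1) and (I2) for the standard scale. This is known (see \cite{NeeS} and \cite{Ner}, Sect.~5), and we recall the argument for later use. In any unitary positive energy module,
\begin{equation}\label{eq:energy}
\|Tv\|\le C(1+|n|)^{3/2}\|(1+E)v\|\qquad\text{for }T=L_n,\ M_n.
\end{equation}
For $L_n$ this is the estimate of Goodman and Wallach \cite{GW}. For $M_n$ it follows from
\begin{equation}\label{eq:odd}
\|M_nv\|^2+\|M_{-n}v\|^2=\bigl\la\bigl(2L_0+\tfrac c3(n^2-\tfrac14)\bigr)v,v\bigr\ra.
\end{equation}
Since $T$ shifts the level by $-n$, we obtain
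\begin{equation}\label{eq:energy-k}
\|Tv\|_k\le C_k(1+|n|)^{|k|+3/2}\|v\|_{k+1},\qquad k\in\Z,
\end{equation}
and (I1) follows.

For (I2) we use the following form of Nelson's commutator theorem, see \cite{TL}, Sect.~2. {\it Let $S$ be skew-symmetric on $\cH_\infty$. Let $S$ and $[E,S]$ be bounded from $\cH_{k+1}$ to $\cH_k$ for all $k\ge0$. Then $S$ is essentially skew-adjoint, the unitary operators $e^{tS}$ are bounded in each $\cH_k$ locally uniformly in $t$, and their orbits in $\cH_\infty$ are differentiable.} It applies to $S=\rho(X)$ for real $X$, because $[E,\rho(X)]=\rho([L_0,X])$.

Propositions \ref{pr:ordinary} and \ref{pr:super} complete the proof. \hfill$\square$

\section{Super-Fock space with complex parameters}\label{s:fock}

\punct{Fock modules.}
Consider even operators $a_n$, $n\in\Z$, and odd operators $\psi_r$, $r\in\epsilon+\Z$, whose nonzero brackets are
$$
[a_m,a_n]=m\,\delta_{m+n,0},\qquad[\psi_r,\psi_s]=\delta_{r+s,0}.
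$$
Let $F$ be the module freely generated by an even vector killed by $a_n$ for $n\ge0$ and by $\psi_r$ for $r>0$. It has a positive inner product with $a_n^*=a_{-n}$, $\psi_r^*=\psi_{-r}$. The standard formulas
\begin{gather*}
L_n^0=\frac12\sum_j:\!a_{n-j}a_j\!:+\frac12\sum_r\bigl(r-\tfrac n2\bigr):\!\psi_{n-r}\psi_r\!:+\frac{1-2\epsilon}{16}\,\delta_{n,0},\\
M_r^0=\sum_ja_j\psi_{r-j}
\end{gather*}
define a unitary representation $\rho^0$ of $\frg$ with $c=3/2$. For $\mu,\nu\in\C$ the operators
\begin{equation}\label{eq:fock}
L_n=L_n^0+(\mu+i\nu n)a_n+\tfrac12(\mu^2+\nu^2)\delta_{n,0},\qquad
M_r=M_r^0+(\mu+2i\nu r)\psi_r
\end{equation}
define a positive energy module $F_{\mu,\nu}$ (cf.~\cite{Ner}, Subsect.~1.2) with
$$
h=\tfrac12(\mu^2+\nu^2)+\tfrac{1-2\epsilon}{16},\qquad c=\tfrac32+12\nu^2.
$$

Let $\sN=\sum_{n>0}n^{-1}a_{-n}a_n$ be the number of bosons. It commutes with $E$, and $0\le\sN\le E$. Therefore
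\begin{equation}\label{eq:scale}
\|v\|_k:=\bigl\|(1+E)^ke^{k\sqrt{\sN}}v\bigr\|
\end{equation}
is a scale, and $\cH_{-k}$ is dual to $\cH_k$. In this section $\|\cdot\|_k$ and $\cH_\infty$ refer to this scale.

\begin{proposition}\label{pr:fock}
For all $\mu,\nu\in\C$, the module $F_{\mu,\nu}$ with the scale \eqref{eq:scale} satisfies {\rm(I1)} and {\rm(I2)}.
\end{proposition}

We begin with (I1). Each of $L_n^0$, $M_n^0$, $a_n$, $\psi_n$ satisfies \eqref{eq:energy}, and is a sum of components that shift $\sN$ by fixed integers of modulus $\le2$. Averaging over the unitary group $e^{is\sN}$ shows that each component satisfies \eqref{eq:energy} as well. Such a shift changes $e^{k\sqrt\sN}$ by a bounded factor. So \eqref{eq:energy-k} holds for the new norms, which gives (I1).

For (I2) we need two lemmas. Both use the following inequality: for each $R>0$ there are $C$, $l$ such that
\begin{equation}\label{eq:elementary}
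R^p(m+p)^{p/2}\le C\,2^{-p}\,p!\,e^{l\sqrt m}\qquad\text{for all integers }m,p\ge0.
\end{equation}
Indeed, $(m+p)^{p/2}\le(2m)^{p/2}+(2p)^{p/2}$. To the first term we apply $x^p\le p!\,e^x$, and to the second Stirling's formula.

\punct{Complex shifts.}
For $f=\sum f_nz^n\in C^\infty(S^1)$ put $a(f)=\sum f_na_n$.

\begin{lemma}\label{l:shift}
The series $e^{a(f)}$ converges on $\cH_\infty$ to a tame operator with inverse $e^{-a(f)}$. For a smooth path $f_t$ and $v\in\cH_\infty$,
\begin{equation}\label{eq:derivative}
\frac d{dt}e^{a(f_t)}v=\Bigl(a(\dot f_t)+\tfrac12[a(f_t),a(\dot f_t)]\Bigr)e^{a(f_t)}v,
\end{equation}
where the commutator is a scalar.
\end{lemma}

{\sc Proof.} The operator $a(f)$ is a sum of two parts, which shift $\sN$ by $\pm1$. On the subspace $\sN=m$ each part has norm at most $(m+1)^{1/2}\bigl(\sum|n||f_n|^2\bigr)^{1/2}$. Also $[E,a(f)]=a(-zf')$.

Let $g_1,\dots,g_p$ belong to a fixed bounded subset of $C^\infty(S^1)$, and let $k\ge0$. Move $(1+E)^k$ to the right through $a(g_1)\cdots a(g_p)$. This gives $(p+1)^k$ terms $a(\wt g_1)\cdots a(\wt g_p)(1+E)^j$, where $j\le k$ and the $\wt g_i$ belong to another fixed bounded set. Each term splits into $2^p$ products with a definite shift of $\sN$, and each factor of such a product changes $e^{k\sqrt\sN}$ by a factor at most $e^k$. By \eqref{eq:elementary},
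$$
\|a(g_1)\cdots a(g_p)v\|_k\le R^p\bigl\|(\sN+p)^{p/2}v\bigr\|_k\le C\,2^{-p}p!\,\|v\|_{k+l},
$$
with constants independent of $p$. So the exponential series converges, and such series can be multiplied and differentiated term by term. This gives the inverse and \eqref{eq:derivative}. The formal adjoint $e^{a(\ov f)}$ is also continuous, whence tameness. \hfill$\square$

\punct{The unitary flows.}
Let $X=\sum x_nL_n$ be a real vector field, and let $U^0(t)=e^{t\rho^0(X)}$ be the unitary group of Subsect.~\ref{ss:unitary}.

\begin{lemma}\label{l:flow}
The group $U^0(t)$ satisfies {\rm(I2)} for $\rho^0$ in the scale \eqref{eq:scale}.
\end{lemma}

{\sc Proof.} We have $\rho^0(X)=D+K-K^*$, where $D$ is skew-symmetric and commutes with $\sN$, and
$$
K=\frac12\sum_{i,j>0}x_{-i-j}\,a_{-i}a_{-j}.
$$
Since $\sum ij|x_{-i-j}|^2<\infty$, the norm of $K$ on the subspace $\sN=m$ is at most $C(m+1)$.

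Fix integers $p,m_0\ge1$, and consider the bounded increasing weight
$$
w(m)=(\min(m,m_0)+p)^p.
$$
From $(1+\frac2{m+p})^p\le1+\frac{7p}{m+p}$ we get $w(m+2)-w(m)\le\frac{7p}{m+1}w(m)$. Let $v\in\cH_\infty$ and $u=U^0(t)v$, and let $u_m$ be the component of $u$ with $\sN=m$. Then
$$
\Bigl|\frac d{dt}\la w(\sN)u,u\ra\Bigr|
=2\Bigl|\sum_m\bigl(w(m+2)-w(m)\bigr)\operatorname{Re}\la Ku_m,u_{m+2}\ra\Bigr|
\le14\,Cp\,\la w(\sN)u,u\ra.
$$
Apply Gronwall's inequality and let $m_0\to\infty$. We obtain
$$
\|(\sN+p)^{p/2}U^0(t)v\|\le e^{7Cp|t|}\,\|(\sN+p)^{p/2}v\|.
$$
Multiply by $k^p/p!$ and sum over $p$. By \eqref{eq:elementary}, for bounded $t$,
$$
\|e^{k\sqrt\sN}U^0(t)v\|\le C'\|e^{l\sqrt\sN}v\|.
$$

Next, $\|v\|_k^2\le\|(1+E)^{2k}v\|\cdot\|e^{2k\sqrt\sN}v\|$. The first factor is controlled by Subsect.~\ref{ss:unitary}, and the second by the last estimate. Hence $U^0(t)$ is continuous in $\cH_\infty$ and has continuous orbits there. It is tame, since its adjoint is $U^0(-t)$. The identity $U^0(t)v-v=\int_0^t\rho^0(X)U^0(s)v\,ds$ holds in $\cH$, and its integrand is continuous in $\cH_\infty$. So the orbits are differentiable in $\cH_\infty$. \hfill$\square$

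\punct{End of the proof of Proposition \ref{pr:fock}.}
By \eqref{eq:fock},
$$
\rho(X)=\rho^0(X)+a(f)+\kappa,\qquad f\in C^\infty(S^1),\quad\kappa\in\C.
$$
We have $[\rho^0(X),a(g)]=a(Xg)$. Let $f_t$ solve the transport equation $\dot f_t=-Xf_t$, $f_0=f$. Then $U^0(t)a(f_t)U^0(-t)$ has zero derivative, so it equals $a(f)$. Put
$$
g_t=\int_0^tf_s\,ds,\qquad
\beta(t)=\int_0^t\Bigl(\kappa-\tfrac12[a(g_s),a(f_s)]\Bigr)ds,\qquad
U_X(t)=e^{\beta(t)}U^0(t)e^{a(g_t)}.
$$
By Lemmas \ref{l:shift} and \ref{l:flow}, $U_X(t)$ and its inverse are even, tame, and have differentiable orbits. By \eqref{eq:derivative}, $\frac d{dt}U_X(t)v=\rho(X)U_X(t)v$. Consequently $U_X(t)^{-1}U_X(t+s)$ does not depend on $t$, which is the group law. \hfill$\square$

\section{Proof of Theorem \ref{th:2}}\label{s:all}

\punct{A tensor product of two Verma modules.}
By the Kac determinant formula (see \cite{KW}, \cite{MR}), Verma modules are irreducible outside a countable union of algebraic curves in $\C^2$. So we can write $(h,c)=(h',c')+(h'',c'')$ with irreducible
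$$
\cM':=\cM(h',c'),\qquad\cM'':=\cM(h'',c'').
$$
Every highest weight occurs for some $F_{\mu,\nu}$. An irreducible Verma module embeds in the Fock module of the same highest weight. Their levels have equal dimensions, so they are isomorphic. By Propositions \ref{pr:fock} and \ref{pr:ordinary}, $\cM'$ and $\cM''$ have scales satisfying (I1), (I2), (I$3'$).

Equip $\cM:=\cM'\otimes\cM''$ with the Hilbert tensor products of the norms $\|\cdot\|_k$. This is a scale satisfying (I1). The groups $U_X(t)\otimes U_X(t)$ are tame and locally equicontinuous. They satisfy the integral form of the equation in (I2) on algebraic tensors, hence everywhere. Formula \eqref{eq:Phi} shows that $\Phi_\cM(P)=\Phi_{\cM'}(P)\otimes\Phi_{\cM''}(P)$. Thus $\cM$ satisfies (I1), (I2), (I$3'$).

\punct{Subquotients.}
Let $V$ be any positive energy module of type $(h,c)$.

\begin{lemma}\label{l:sub}
For each pure $v\in V_n$ there are a finite-dimensional superspace $K$ with the trivial action of $\frg$, a submodule $W\subset\cM\otimes K$, and an even homomorphism $W\to V$ whose image contains $v$.
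\end{lemma}

{\sc Proof.} Let $\frn$ be the span of the $L_m$, $M_r$ with positive indices, and let $\frb=\frn+\C L_0+\C\zeta$. Denote by $\cU_m$ the component of degree $m$ of the enveloping algebra $\cU(\frn)$. The natural map
$$
\cM''_n\to{\rm Hom}(\cU_n,\cM''_0)
$$
is injective, because $\cM''$ is irreducible. By the Poincar\'e--Birkhoff--Witt theorem the dimensions are equal, so it is bijective. Hence no nonzero element of $\cU_n$ kills $\cM''_n$.

The same is true for a nonzero $u\in\cU_m$ with $m<n$. Indeed, multiply $u$ on the left by $L_1^{n-m}$ if $\epsilon=0$, or by $M_{1/2}^{2(n-m)}$ if $\epsilon=1/2$. The result is a nonzero element of $\cU_n$, since $L_1$ is not a zero divisor and $M_{1/2}^2=L_1$.

Take a pure basis $e_j$ of $\cM''_n$. Let $K$ have a basis $k_j$, with parities chosen so that
$$
w:=v'\otimes\sum_je_j\otimes k_j
$$
has the parity of $v$. Here $v'$ is the highest vector of $\cM'$. By the above, the annihilator of $w$ in $\cU(\frn)$ is $\bigoplus_{m>n}\cU_m$, and this space kills $v$. So $uw\mapsto uv$ is a homomorphism of $\frb$-modules $\cU(\frn)w\to V$.

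For any $\frg$-module $Y$ we have the tensor identity $\cM'\otimes Y\simeq{\rm Ind}_\frb^\frg(\C v'\otimes Y)$. Take $Y=\cM''\otimes K$. Since induction is exact, $W:=\cU(\frg)w$ is induced from $\cU(\frn)w$. Therefore our homomorphism extends to $W$. \hfill$\square$

\punct{The scale on $V$.}
Apply Lemma \ref{l:sub} to all vectors of a homogeneous basis of $V$. We get submodules $W_j\subset\cM\otimes K_j$ and homomorphisms $q_j:W_j\to V$, $j=1,2,\dots$, whose images span $V$.

The module $\wt\cM:=\bigoplus_j\cM\otimes K_j$ is a direct sum of copies of $\cM$, some of them with reversed parity. For $\epsilon=1/2$ the operators $\Phi(P)$ and $U_X(t)$ do not depend on the parity. For $\epsilon=0$ reversal of parity gives an isomorphic module, because $M_0v'$ is an odd highest vector of the irreducible module $\cM'$. So in both cases we can take the same estimates, and the same scalar factors in (I$3'$), on all copies. With the orthogonal sums of the norms, $\wt\cM$ satisfies (I1), (I2), (I$3'$). Its levels may be infinite-dimensional, but on each level all the norms are equivalent.

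Fix an auxiliary norm on $V$. Multiply $q_j$ by a small nonzero constant, so that its norm on each level $n\le j$, computed with $\|\cdot\|_0$ on $W_j$, is at most $2^{-j}$. Put $W=\bigoplus W_j$. The homomorphism $q=\sum q_j:W\to V$ is surjective and is bounded on each level. Therefore
$$
\|v\|_k:=\inf\{\|w\|_k:\ w\in W,\ qw=v\}
$$
are nondegenerate Hilbert norms on $V$, and they form a scale.

Let $W_\infty$ and $W'_\infty$ be the closures of $W$ and of $\ker q$ in $\cH_\infty(\wt\cM)$. The Fr\'echet space $W_\infty/W'_\infty$ contains $V$ densely, and its quotient norms restrict to the norms just defined. So it is $\cH_\infty(V)$.

If $w$ belongs to $W$ or to $\ker q$, then by \eqref{eq:Phi} all components of $\Phi(P)w$ belong to the same submodule. The sum of these components converges in $\cH_\infty(\wt\cM)$. Hence $\Phi(P)$ preserves $W_\infty$ and $W'_\infty$. So do the operators $U_X(t)$, which are multiples of $\Phi(\exp tX)$, and so do the operators $\rho(X)$. All of them descend to $\cH_\infty(V)$ with the same estimates and the same relations. The operator induced by $\Phi(P)$ is given by \eqref{eq:Phi} for $V$.

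Thus $V$ satisfies (I1), (I2), (I$3'$), and Proposition \ref{pr:super} applies. \hfill$\square$

\section{Superannuli of dimensions $1|2$ and $1|3$}\label{s:extended}

\punct{The superalgebras and the semigroups.}
Let $N=2$ or $3$. Replace $\theta$ by $N$ copies $\theta_1,\dots,\theta_N$, with the contact form $dz+\sum\theta_j\,d\theta_j$. We recall some standard facts, see \cite{KvL}, \cite{SS}.

Even contact fields are sums of vector fields and functions with values in $\mathfrak{so}(N,\C)$. Accordingly, functions with values in ${\rm SO}(N,\C)$ act by contactomorphisms. Odd contact fields consist of $N$ densities of degree $-1/2$ and, for $N=3$, one density of degree $1/2$. The span of the Fourier modes has a perfect central extension $\frg^N$, the {\it superconformal algebra}. It is spanned by $\zeta$, $L_n$, currents $J_n^a$, odd elements $M_r^j$, and, for $N=3$, odd elements $\Psi_r$. For each $j$ the elements $L_n$, $M^j_r$ satisfy \eqref{eq:rel}. Also
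$$
[L_m,J^a_n]=-nJ^a_{m+n},\qquad[J_m^a,J_n^a]=\tfrac13m\,\delta_{m+n,0}\,\zeta,\qquad[\Psi_r,\Psi_s]=\tfrac13\delta_{r+s,0}\,\zeta.
$$
In a unitary module $Y_n^*=Y_{-n}$ for each of these families, and loops in $\mathfrak{so}(N,\R)$ act by skew-symmetric operators.

Let $G^N$ be the group generated by $G$ and the contractible smooth loops in ${\rm SO}(N,\R)$. {\it Ordinary annuli} are now the products $\gamma_1P\gamma_2$, where $P\in\Gamma$ and $\gamma_1$, $\gamma_2$ are contractible smooth loops in ${\rm SO}(N,\C)$. They are considered up to contactomorphisms. Composing the parametrizations with surplace contactomorphisms, we get $\Gamma^N(\cA)$ and $G^N(\cA)$.

\begin{theorem}\label{th:3}
Let $N=2$ or $3$. Every irreducible unitary positive energy $\frg^N$-module integrates to a projective representation of $\Gamma^N(\cA)\cup G^N(\cA)$ in the space $\cA\otimes\cH_\infty$ of the standard scale. This representation satisfies \eqref{eq:recipe}, where $X$ may also be a loop in $\mathfrak{so}(N,\R)$. Elements of $\Gamma^N(\cA)$ act by $\cA$-linear combinations of trace class operators in $\cH$.
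\end{theorem}

\punct{The polar decomposition.}
The following lemma allows us to avoid operators of complex loops.

\begin{lemma}\label{l:polarN}
Ordinary annuli are closed under gluing. Each of them has the form
$$
g_1\,C_t\exp(H)\,g_2,\qquad g_1,g_2\in G^N,
$$
with a constant $H\in\mathfrak{so}(N,\C)$.
\end{lemma}

{\sc Proof.} A holomorphic function $u:P\to{\rm SO}(N,\C)$, smooth up to the boundary, is a contactomorphism. So $u_\out P=Pu_\inn$.

Let $N=3$, and lift all loops to ${\rm SL}(2,\C)$. Consider $P\gamma Q$, and realize $PQ$ as a round annulus. On the seam, $\gamma$ has a Birkhoff factorization $\gamma_-\operatorname{diag}(z^m,z^{-m})\gamma_+$. Here $\gamma_-$ and $\gamma_+$ are holomorphic outside and inside the seam respectively, and are smooth up to it (see \cite{CG}). Moving the factors to the outer boundaries, we see that $P\gamma Q$ is an ordinary annulus.

By \eqref{eq:polar}, it remains to decompose $\gamma_1C_t\gamma_2$. We use Donaldson's theorem (\cite{Don}, Theorem 1): {\it a holomorphic vector bundle over a compact Riemann surface with nonempty boundary has a flat Hermitian metric, smooth up to the boundary, with any prescribed smooth boundary values.} On $C_t\times\C^2$ prescribe $\gamma_1^*\gamma_1$ at the exit and $(\gamma_2\gamma_2^*)^{-1}$ at the entry. The flat metric is $\wt u^*\wt u$, where $\wt u$ is a multivalued holomorphic matrix function with unitary monodromy. The harmonic function $\ln|\det\wt u|$ vanishes on the boundary, so we may assume $\det\wt u=1$. Diagonalizing the monodromy, we get $\wt u=\operatorname{diag}(z^\alpha,z^{-\alpha})\,u$, with real $\alpha$ and single-valued $u$. Put $d=\operatorname{diag}(e^{-t\alpha},e^{t\alpha})$. Then
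$$
\gamma_1C_t\gamma_2=(\gamma_1u_\out^{-1})\;C_t\,d^{-1}\;(d\,u_\inn\gamma_2),
$$
and both loops in brackets take values in ${\rm SU}(2)$.

For $N=2$ the loops are functions $e^\varphi$ with values in ${\rm SO}(2,\C)\simeq\C^\times$. On the seam we split $\varphi$ additively. For $e^{\varphi_1}C_te^{\varphi_2}$ we solve the Dirichlet problem with the data $\operatorname{Re}\varphi_1$ at the exit and $-\operatorname{Re}\varphi_2$ at the entry. The solution is $\operatorname{Re}\varphi+\alpha\ln|z|$ with holomorphic $\varphi$. We take $u=e^\varphi$ and $d=e^{-t\alpha}$. \hfill$\square$

\punct{Proof of Theorem \ref{th:3}.}
A unitary positive energy module with $c=0$ is trivial, so let $c>0$. The operators $L_n$, $M_r^j$ satisfy \eqref{eq:energy}, and the $\Psi_r$ are uniformly bounded. For a current $J=J^a$, the coset construction \cite{GKO} gives the inequality
$$
L_0\ge\frac3{2c}\Bigl(J_0^2+2\sum_{n>0}J_{-n}J_n\Bigr).
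$$
Hence $\|J_nv\|^2\le C(1+|n|)\la(1+E)v,v\ra$. As in Subsect.~\ref{ss:unitary}, we get (I1) for all modes, and (I2) for real vector fields and for loops in $\mathfrak{so}(N,\R)$. Their exponentials and $\iota$ generate $G^N$. So the proof of Lemma \ref{l:ward} gives an invertible tame Ward operator for each element of $G^N$.

By the same inequality, $\|e^{\rho(H)}|_{V_n}\|\le e^{C\sqrt{n+1}}$ for a constant $H$. Therefore $D:=e^{-tE}e^{\rho(H)}$ is the product of $e^{-tE/2}$ and a tame operator. It is an injective Ward operator for $C_t\exp H$, as one checks on Fourier modes.

Let $P=g_1C_t\exp(H)g_2$, and let $T_1$, $T_2$ be the Ward operators for $g_1$, $g_2$. Then $\Phi(P):=T_1DT_2$ is an injective Ward operator for $P$. If $T$ is another Ward operator for $P$, then Lemma \ref{l:schur} applies to
$$
D^{-1}T_1^{-1}TT_2^{-1}:V\to\ov V,
$$
since $\frg^N$ is perfect. So $T\in\C\,\Phi(P)$. The same argument without $D$ works for $P\in G^N$. By Lemmas \ref{l:ward}.a and \ref{l:polarN}, $\Phi(P)\Phi(Q)\in\C^\times\Phi(PQ)$.

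Lemma \ref{l:normal} remains valid. Indeed, $PQ$ is again a round annulus with the standard contact structure, and on its seam we split each component of a contact field separately. The proof of Proposition \ref{pr:super} now applies without change. \hfill$\square$

\section{Final remarks}\label{s:final}

\punct{Dependence on the choices.}
For a non-unitary module, the scale of Section \ref{s:all} depends on several choices. Its space $\cH_\infty$ is contained in the space of smooth vectors of $L_0$ in $\cH$, and we do not claim that the group $G$ preserves the larger space. The matrix elements of an ordinary annulus involve no choices. By \eqref{eq:Phi}, they are polynomials in $\lambda^{\pm1/2}$ and in the Taylor coefficients of $f_0$ and $f_\infty$. In this sense the representations are holomorphic.

\punct{Other superalgebras.}
We have not considered non-unitary modules for $N=2$, $3$, nor the $N=4$ superalgebras. For $N=3$ a literal analog of Theorem \ref{th:2} needs care, since a module must at least be integrable over the affine subalgebra $\widehat{\mathfrak{so}}(3)$.

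\end{document}
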